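\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PP}{\mathcal{P}}

\title{Distributed Decomposition and Routing\\ Beyond Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many distributed algorithms first compute a low-diameter decomposition and then gather each cluster at one vertex. Chang [PODC 2023] implemented both steps efficiently in the $\CONGEST$ model for networks that exclude a fixed minor. We show that neither step needs an excluded minor.
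\begin{itemize}
\item In every subgraph-closed class with strongly sublinear separators, every edge-weighted graph can be partitioned into clusters of weak diameter $O(\epsilon^{-1}\log\epsilon^{-1})$ by cutting an $\epsilon$ fraction of the weight. The bound is tight, and it depends neither on the number $n$ of vertices nor on the degrees.
\item In every class of bounded expansion, a network can discard an $\epsilon$ fraction of its edges so that every constant-round $\LOCAL$ algorithm on the remaining graph can be simulated in a constant number of $\CONGEST$ rounds. A subgraph-closed class admits such a simulation in $n^{o(1)}$ rounds if and only if it is nowhere dense.
\end{itemize}
Together these results give a deterministic $O(\log^* n)$-round $\CONGEST$ algorithm, for each fixed $\epsilon$, that decomposes any network with strongly sublinear separators into clusters that can be gathered in $O(1)$ rounds. We obtain $O(\log^* n)$-round approximation schemes on these networks, and $O(\log n)$-round testers for all additive subgraph-closed properties with strongly sublinear separators.
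\end{abstract}

\section{Introduction}

A network is a connected graph $G=(V,E)$ with $n\ge2$ vertices, $m$ edges and distinct $O(\log n)$-bit identifiers. Computation is synchronous. In one round of the $\CONGEST$ model, each edge carries one \emph{message} of $O(\log n)$ bits in each direction. The $\LOCAL$ model removes the limit on the message size. Local computation is unrestricted in both models. All our distributed algorithms are deterministic, and they run in $\CONGEST$ unless we say otherwise.

\paragraph{Sparse networks.}
A \emph{depth-$\rho$ minor} of $G$ is a minor whose branch sets induce subgraphs of radius at most $\rho$. Let $\nabla_\rho(G)$ be the maximum of $|E(F)|/|V(F)|$ over all depth-$\rho$ minors $F$ of $G$. The growth of this quantity defines three nested families of graph classes~\cite{NO08,NO11}.
\begin{itemize}
\item A class has \emph{polynomial expansion} if there is a constant $b$ such that its graphs satisfy $\nabla_\rho\le(\rho+2)^b$ for all $\rho\ge0$.
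\item It has \emph{bounded expansion} if $\nabla_\rho$ is bounded by some function of $\rho$.
\item It is \emph{nowhere dense} if for each $\rho$ some clique is not a depth-$\rho$ minor of any of its graphs.
\end{itemize}
A subgraph-closed class has polynomial expansion exactly when it has \emph{strongly sublinear separators}, that is, balanced separators of size $O(n^{1-\gamma})$ for some $\gamma>0$~\cite{DN16}. Minor-free classes are the case in which $\nabla_\rho$ is bounded by a constant. Other examples are $k$-planar graphs, intersection graphs of balls of bounded ply in a fixed dimension, and $k$-nearest-neighbor graphs in a fixed dimension. Already the $1$-planar graphs contain every clique as a minor. We assume that the vertices know $n$ and the relevant bound on $\nabla_\rho$. Hidden constants may depend on the class.

\paragraph{Low-diameter decomposition.}
The \emph{weak diameter} of $S\subseteq V$ is the largest distance in $G$ between two vertices of $S$. A \emph{weak $(\epsilon,D)$-decomposition} is a partition of $V$ into clusters of weak diameter at most $D$ such that at most $\epsilon m$ edges join different clusters. If the edges have nonnegative weights, the inter-cluster edges must instead have at most an $\epsilon$ fraction of the total weight. Distances always count edges.

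Every graph has such a decomposition with $D=O(\epsilon^{-1}\log n)$; see, e.g.,~\cite{MPX13}. Klein, Plotkin and Rao~\cite{KPR93} removed the factor $\log n$ for minor-free graphs, and the optimal dependence on the excluded minor is now known~\cite{CF25}. For unweighted graphs of polynomial expansion and maximum degree $\Delta$, recursive separation followed by ball growing gives $D=O(\epsilon^{-1}\log(\Delta/\epsilon))$. Weighted versions are known when $\Delta$ is bounded~\cite{Dvo16,Ele21,RWZ23}.

Dvo\v r\'ak~\cite{Dvo16} conjectured that in a class of polynomial expansion one can always delete an $\epsilon$ fraction of any vertex weighting and be left with treewidth bounded in terms of $\epsilon$; see~\cite{Dvo22} for partial results. By~\cite{KPR93}, this would give decompositions with $D$ depending on $\epsilon$ alone. To our knowledge, even this consequence was open for unbounded degrees.

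\paragraph{Information gathering.}
Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW08} computed decompositions of minor-free networks in $O(\log^* n)$ $\LOCAL$ rounds for fixed $\epsilon$. To use a decomposition in $\CONGEST$, one must also collect each cluster at a single vertex. Chang and Su~\cite{CS22} did this with expander routing. Chang~\cite{Cha23} then obtained clusters of diameter $O(\epsilon^{-1})$ that can be gathered in $\poly(\epsilon^{-1},\log\Delta)$ rounds, with construction time $O(\epsilon^{-1}\log^* n)+\poly(\epsilon^{-1},\log\Delta)$.

The algorithms of~\cite{CHW08,Cha23} repeatedly contract clusters and use the fact that the contracted graph is as sparse as before. This property characterizes minor-free classes. Distributed algorithms for larger sparse classes include $O(\log n)$-round constructions of low treedepth colorings and neighborhood covers~\cite{NO16,AORS18}, and faster algorithms for particular problems such as domination~\cite{HKO25}. Some problems can also be reduced to the bounded-degree case by local sparsifiers~\cite{Sol18}.

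\subsection{Our contribution}

\paragraph{Existence of decompositions.}
Our first result extends the theorem of Klein, Plotkin and Rao, for unit edge lengths, to all classes with strongly sublinear separators.

\begin{theorem}\label{thm:exist}
Let $G$ belong to a class of polynomial expansion, let its edges have arbitrary nonnegative weights, and let $\epsilon\in(0,\frac12)$. Then $G$ has a weak $(\epsilon,D)$-decomposition with $D=O(\epsilon^{-1}\log\epsilon^{-1})$. This bound is tight, even for unweighted graphs with $\nabla_\rho\le\rho+2$.
\end{theorem}

By the minimax theorem, there is also a random partition with this diameter bound that cuts each edge with probability at most $\epsilon$.

\paragraph{Simulating $\LOCAL$ in $\CONGEST$.}
Bandwidth matters even in trees. If two large stars are joined by one edge, then three $\LOCAL$ rounds can compare the inputs on the two sides, whereas $\CONGEST$ needs $\Omega(n/\log n)$ rounds. Our second result shows that in a sparse network all such bottlenecks can be removed at a small cost. It holds even in classes that have no low-diameter decompositions.

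\begin{theorem}\label{thm:sim}
Let $r\ge1$, $\epsilon\in(0,\frac12)$ and $\Lambda\ge\max\{2,\nabla_{4^r}(G)\}$. There is a $\tau=(\Lambda/\epsilon)^{2^{O(r)}}$ such that, in $\tau$ rounds, the network can compute a spanning subgraph $G'$ with at least $(1-\epsilon)m$ edges and the following property. For every $r$-round $\LOCAL$ algorithm in which the input and output of each vertex $v$ have $O(\deg_G(v)\log n)$ bits, the output of that algorithm on $G'$ can be computed in $O(\tau)$ $\CONGEST$ rounds on $G$.
\end{theorem}

For fixed $r$ and $\epsilon$, the simulation takes $O(1)$ rounds in every class of bounded expansion. We also determine exactly where a subpolynomial simulation exists.

\begin{theorem}\label{thm:dich}
Let $\mathcal G$ be a subgraph-closed class. If $\mathcal G$ is nowhere dense, then for all fixed $r$ and $\epsilon$ the simulation of Theorem~\ref{thm:sim} takes $n^{o(1)}$ rounds. Otherwise there are $r$ and $\epsilon$ such that, on infinitely many $G\in\mathcal G$ and for every choice of $G'$, a deterministic simulation needs $\Omega(\sqrt n/\log n)$ rounds.
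\end{theorem}

\paragraph{Our algorithm.}
Adapting a definition from~\cite{Cha23}, a \emph{weak $(\epsilon,D,T)$-decomposition} is a weak $(\epsilon,D)$-decomposition together with a leader for each cluster and a $T$-round protocol. In the protocol, every vertex $v$ exchanges $\deg(v)$ messages in each direction with the leader of its cluster. A leader may lie outside its cluster.

\begin{theorem}\label{thm:main}
For every class of polynomial expansion and every $\epsilon\in(0,\frac12)$, a weak $(\epsilon,D,T)$-decomposition with
\[
D=O(\epsilon^{-1}\log\epsilon^{-1})\qquad\text{and}\qquad T=2^{2^{O(D)}}
\]
can be computed in $2^{2^{O(D)}}\log^* n$ rounds. In the $\LOCAL$ model, a weak $(\epsilon,D)$-decomposition for arbitrary edge weights can be computed within the same bound.
\end{theorem}

None of these bounds depends on $\Delta$. The factor $\log^* n$ is necessary already on cycles~\cite{CHW08,LW08}.

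\paragraph{Applications.}
On every class of polynomial expansion we obtain $O(\log^* n)$-round approximation schemes for maximum cut and other binary constraint problems in $\CONGEST$, and for maximum weight independent set and weighted maximum cut in $\LOCAL$. We also extend the $O(\log n)$-round tester of~\cite{Cha23} from additive minor-closed properties to all additive subgraph-closed properties of polynomial expansion, such as $k$-planarity.

\paragraph{Limitations.}
Our clusters have small weak diameter, whereas those of~\cite{Cha23} induce subgraphs of small diameter. Our round complexities are doubly exponential in $\epsilon^{-1}\log\epsilon^{-1}$, whereas those of~\cite{Cha23} are polynomial in $\epsilon^{-1}$. We do not prove Dvo\v r\'ak's conjecture.

\subsection{Technical overview}

Algorithms for sparse classes usually start from a carefully built vertex order, whose distributed construction takes logarithmic time. We simply order the vertices by weight, with the degree as the default weight. This order is available locally, and it becomes a good order after a small amount of weight is deleted.

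\paragraph{Gathering.}
Call a path a \emph{link} if its inner vertices are smaller than both of its ends. We build virtual edges for all short links by fraternal augmentation~\cite{NO08}, and we give each virtual edge a capacity by a sum-of-minima recursion. The capacity plays two roles. That many messages can be sent along all virtual edges at once, and that many real edges suffice to destroy all short links between the two ends. A virtual edge is therefore either wide enough to carry the load of its smaller end or cheap enough to cut.

\paragraph{Existence.}
For each weight scale we delete a few light vertices, so that every ball among the light vertices sees only polynomially many heavy ones. The number of deletions is proportional to the number of heavy vertices. The costs over all scales then form a geometric series, so no factor $\log n$ appears. This step combines the closure lemma of Drange et al.~\cite{DDF16} with the separators of Plotkin, Rao and Smith~\cite{PRS94}.

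Next, every vertex points to the heaviest vertex within a fixed distance, as in the neighborhood covers of Grohe, Kreutzer and Siebertz~\cite{GKS17}. Their bound on the number of targets that meet a ball is a weak coloring number, which can be exponential in the radius. We show that this number is polynomial: a target is determined by the first heavy vertex on the way to it and by the distance that remains. Random shifts in the style of~\cite{MPX13} then produce the decomposition.

\paragraph{The algorithm.}
After gathering, every connected set of small radius is known to one vertex. These vertices greedily carve out sets with small boundary, as in the partition oracles of~\cite{HKNO09}. Theorem~\ref{thm:exist} is used only to show that the carving makes progress.

\subsection{Organization}
Section~\ref{sec:gather} proves Theorems~\ref{thm:sim} and~\ref{thm:dich}. Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}, and Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} contains the applications, and Section~\ref{sec:open} lists open questions.

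\section{Distributed information gathering}\label{sec:gather}

Throughout, $\deg(v)$ is the degree of $v$ in the original network $G$, and $\vol(S)=\sum_{v\in S}\deg(v)$. We write $u\prec v$ if $(\deg(u),\ID(u))$ is lexicographically smaller than $(\deg(v),\ID(v))$. In this section, ``smaller'' and ``larger'' refer to $\prec$. Our goal is the following lemma.

\begin{lemma}\label{lem:gather}
Let $r\ge1$, $\epsilon\in(0,\frac12)$ and $\Lambda\ge\max\{2,\nabla_{2^r}(G)\}$. There is a $\tau=(\Lambda/\epsilon)^{2^{O(r)}}$ such that, in $\tau$ rounds, one can compute a spanning subgraph $G'$ with at least $(1-\epsilon)m$ edges and, for each vertex $v$, a set $W(v)$ of at most $\tau$ vertices, with two properties.
\begin{enumerate}
\item[(a)] If $G'$ has a path of length at most $r$ from $v$ to $u$ whose largest vertex is $u$, then $u\in W(v)$.
\item[(b)] In $\tau$ rounds, simultaneously for all $v$ and all $u\in W(v)$, the vertices $v$ and $u$ can exchange $\deg(v)$ messages in each direction.
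\end{enumerate}
\end{lemma}

\subsection{Overlapping branch sets}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. The next lemma is essentially due to Har-Peled and Quanrud~\cite{HQ17}. We include the short proof.

\begin{lemma}\label{lem:pack}
Let $S_1,\dots,S_q$ be vertex sets of a graph $F$, each inducing a subgraph of radius at most $\rho$. If every vertex lies in at most $\omega$ of them, then at most $\bigl(\omega+4\omega^2(\rho+1)^2\nabla_\rho(F)\bigr)q$ pairs of them touch.
\end{lemma}
\begin{proof}
Fix a center and a spanning tree of depth at most $\rho$ in each set. Order the sets uniformly at random, and let each vertex be \emph{owned} by the first set that contains it. Let $S^*$ consist of the vertices of $S$ whose whole tree path to the center is owned by $S$. The nonempty sets $S^*$ are the branch sets of a depth-$\rho$ minor, so at most $\nabla_\rho(F)q$ pairs of them are adjacent.

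There are at most $\omega q$ pairs in which one set contains the center of the other. Let $S,S'$ be any other touching pair. Some tree path $P'$ of $S'$ starts at its center, avoids $S$, and ends at a neighbor of a vertex $x\in S$. Let $P$ be the tree path of $S$ from its center to $x$. At most $N=2\omega(\rho+1)$ sets meet $P\cup P'$. With probability at least $1/N^2$, the first of them is $S$ and the second is $S'$. In that case $S$ owns $P$ and $S'$ owns $P'$, so $S^*$ and $S'^*$ are adjacent. Taking expectations bounds the number of these pairs by $N^2\nabla_\rho(F)q$.
\end{proof}

\subsection{Channels}\label{sec:channels}

Define
\[
d_1=\Lambda,\qquad K_j=\lceil 32rd_j/\epsilon\rceil,\qquad d_{j+1}=5\cdot4^r(K_j+1)^2d_j\qquad(1\le j\le r).
\]
All these numbers are at most $(\Lambda/\epsilon)^{2^{O(r)}}$. We construct digraphs $H'_j\supseteq H_j$ for $j=1,\dots,r$. Every arc points from its smaller end to its larger end and has a positive integer \emph{capacity} $c_j$.

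\begin{description}
\item[Start.] The digraph $H'_1$ is $G$, with all capacities equal to $1$.
\item[Discarding.] The digraph $H_j$ is obtained from $H'_j$ by \emph{discarding} all vertices whose out-degree in $H'_j$ exceeds $K_j$.
\item[Augmenting.] The digraph $H'_{j+1}$ has vertex set $V(H_j)$. For $y\prec u$ in this set, put
\begin{equation}\label{eq:cap}
c_{j+1}(y,u)=c_j(y,u)+\sum_{z\in V(H_j)}\min\{c_j(z,y),\,c_j(z,u)\},
\end{equation}
where $c_j$ is $0$ on pairs that are not arcs of $H_j$. The arcs of $H'_{j+1}$ are the pairs of positive capacity.
\end{description}
Discarded vertices continue to relay messages.

\begin{lemma}\label{lem:discard}
We have $\nabla_0(H'_j)\le d_j$ for all $j\le r$, and the discarded vertices have total degree at most $\epsilon m/4$.
\end{lemma}
\begin{proof}
Ignoring directions, we show by induction that $\nabla_{2^{r-j}-1}(H'_j)\le d_j$. This holds for $j=1$. Consider a depth-$\rho$ minor of $H'_{j+1}$, where $\rho=2^{r-j-1}-1$. Enlarge each branch set by adding all its in-neighbors in $H_j$. The ends of an arc of $H'_{j+1}$ are adjacent in $H_j$ or have a common in-neighbor in $H_j$. Hence the enlarged sets have radius at most $2\rho+1=2^{r-j}-1$ in $H_j$, and adjacent branch sets now touch in $H_j$. Each vertex lies in at most $K_j+1$ enlarged sets. By Lemma~\ref{lem:pack}, the minor has density at most $d_{j+1}$.

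In particular, the edges of $H'_j$ have some orientation with out-degrees at most $4d_j$. Charge each edge to its tail in that orientation. With $\operatorname{out}(y)$ denoting the out-degree in $H'_j$ itself, this gives the inequality of Chiba and Nishizeki~\cite{CN85}:
\begin{equation}\label{eq:cn}
\sum_y \operatorname{out}(y)\deg(y)=\sum_{(y,u)\in H'_j}\min\{\deg(y),\deg(u)\}\le 4d_j\cdot 2m.
\end{equation}
So the vertices discarded in stage $j$ have total degree at most $8d_jm/K_j\le\epsilon m/(4r)$.
\end{proof}

\begin{lemma}\label{lem:channel}
Let $t_1=1$ and $t_{j+1}=(2K_j+1)t_j$. In $t_j$ rounds, simultaneously for all arcs $(y,u)$ of $H'_j$, the vertices $y$ and $u$ can exchange $c_j(y,u)$ messages in each direction. All the digraphs and protocols can be set up in $(\Lambda/\epsilon)^{2^{O(r)}}$ rounds.
\end{lemma}
\begin{proof}
The case $j=1$ is immediate. Suppose the protocol for stage $j$ is available. The discarded vertices use it to inform their neighbors in $H'_j$. Then each $z\in V(H_j)$ tells each of its out-neighbors the identifiers and degrees of its other out-neighbors and the capacities of its out-arcs. Capacities have $O(r\log n)$ bits, so this takes $O(rK_jt_j)$ rounds. Both ends of every arc of $H'_{j+1}$ now know all nonzero terms of~\eqref{eq:cap}.

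Split the messages between $y$ and $u$ according to these terms. The first $c_j(y,u)$ messages use the protocol of stage $j$ directly. The messages belonging to the term of $z$ travel first to $z$ and then to their destination. An arc $(z,y)$ of $H_j$ serves fewer than $K_j$ pairs, and each pair sends at most $c_j(z,y)$ messages over it in each direction. Each of the two legs therefore takes at most $K_jt_j$ rounds. Both ends of the arc know the pairs and the amounts, so the messages can occupy fixed slots and need no headers.
\end{proof}

\subsection{Cutting thin links}

Call an arc $(y,u)$ of $H_r$ \emph{thin} if $c_r(y,u)<\epsilon\deg(y)/(8K_r)$. We mark arcs stage by stage, starting with the thin arcs of $H_r$. When an arc $(y,u)$ of $H_{j+1}$ is marked, we mark the following arcs of $H_j$:
\begin{itemize}
\item the arc $(y,u)$, if it is present;
\item for every $z$ with a nonzero term in~\eqref{eq:cap}, one of $(z,y)$ and $(z,u)$ that attains the minimum.
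\end{itemize}
This takes $O(K_jt_j)$ rounds in stage $j$. The marked arcs of $H_1$ are edges of $G$, and we call them \emph{cut}.

\begin{lemma}\label{lem:links}
At most $\epsilon m/4$ edges are cut. Let $P$ be a link of length between $1$ and $r$, with ends $y\prec u$, that has no discarded vertex and no cut edge. Then $(y,u)$ is an arc of $H_r$ and is not thin.
\end{lemma}
\begin{proof}
The thin arcs have total capacity at most $\sum_yK_r\cdot\epsilon\deg(y)/(8K_r)=\epsilon m/4$. By~\eqref{eq:cap}, the total capacity of the marked arcs of $H_j$ is at most that of the marked arcs of $H_{j+1}$. This proves the first claim.

For the second, we show by induction on $j$ that the ends of such a link of length at most $j$ form an unmarked arc of $H_j$. This is clear for $j=1$. Consider a link of length at most $j+1$. If it is a single edge, then $(y,u)$ is an unmarked arc of $H_j$, so it is an unmarked arc of $H_{j+1}$. Otherwise let $z$ be its largest inner vertex. Splitting at $z$ gives two links of length at most $j$, so $(z,y)$ and $(z,u)$ are unmarked arcs of $H_j$. Hence $(y,u)$ is an arc of $H_{j+1}$. It is unmarked, since otherwise one of those two arcs would have been marked.
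\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
A \emph{route} is a directed path in $H_r$ with at most $r$ arcs, none of them thin. At most $L=(K_r+1)^r$ routes start at any vertex, including the trivial route. Define the \emph{load} $M(u)$ as the sum, over all routes ending at $u$, of the degree of the starting vertex. The loads are computed by $r$ rounds of summation along the arcs, using Lemma~\ref{lem:channel}. Call $u$ \emph{overloaded} if $M(u)>4L\deg(u)/\epsilon$. Since $\sum_uM(u)\le2mL$, the overloaded vertices have total degree at most $\epsilon m/2$.

Obtain $G'$ by deleting the cut edges and all edges incident to discarded or overloaded vertices. By Lemmas~\ref{lem:discard} and~\ref{lem:links}, at most $\epsilon m$ edges are deleted. Let $W(v)$ consist of $v$ and the ends of all routes from $v$ that contain no overloaded vertex.

For (a), split the given path at the vertices that are larger than all their predecessors. The pieces are links in $G'$, so by Lemma~\ref{lem:links} their ends form a route from $v$ to $u$. If the path is nontrivial, none of its vertices is overloaded.

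For (b), let every $v$ send $\deg(v)$ messages along each of its routes without overloaded vertices, advancing one arc per step. A vertex $y$ forwards at most $M(y)\le4L\deg(y)/\epsilon$ messages over each out-arc that is used. Such an arc has capacity at least $\epsilon\deg(y)/(8K_r)$. Each of the $r$ steps therefore needs at most $\lceil32LK_r/\epsilon^2\rceil$ executions of the protocol of Lemma~\ref{lem:channel}. Answers retrace these routes, which also lets $v$ learn $W(v)$. Repeating at most $L$ times allows different messages for different $u\in W(v)$.
\end{proof}

\paragraph{Remark.}
The bounds on the time and on $|W(v)|$, and properties (a) and (b), hold on every graph. Sparsity was used only to count the deleted edges, and only through the orientations in~\eqref{eq:cn}.

\subsection{Simulation}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Apply Lemma~\ref{lem:gather} with $2r$ in place of $r$. In $r$ rounds, each $v$ finds the largest vertex $a(v)$ within distance $r$ of it in $G'$. Each $v$ then sends its input, its adjacency list in $G'$, and $a(v)$ to all vertices of $W(v)$. Every vertex $x$ within distance $r$ of $v$ in $G'$ has a path of length at most $2r$ to $a(v)$ inside that ball, so $a(v)\in W(x)$. Thus $a(v)$ learns the whole ball. It computes the output of $v$ and sends it back.
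\end{proof}

We use the following dichotomy of Ne\v set\v ril and Ossona de Mendez.

\begin{fact}[\cite{NO11}]
In a nowhere dense class, $\nabla_\rho\le n^{o(1)}$ for each fixed $\rho$. If a subgraph-closed class is not nowhere dense, then for some $s\ge2$ it contains, for every $d$, the graph obtained from $K_d$ by replacing each edge with a path of $s$ edges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The first claim follows from Theorem~\ref{thm:sim}. For the second, we use a counting argument in the style of~\cite{DKO14}. Let $G$ be the subdivided $K_d$, so $n=\Theta(d^2)$, and take $r=2s$ and $\epsilon=1/(10s)$.

Any admissible $G'$ keeps at least $90\%$ of the $\binom d2$ paths intact. Some branch vertex $v$ is then joined by intact paths to at least $0.9(d-1)$ other branch vertices. At most $0.01d^2$ intact paths have no end among these vertices. Hence $\Omega(d^2)$ vertices lie within distance $r$ of $v$ in $G'$.

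Give every vertex one input bit. Each of the $2^{2^{\Omega(d^2)}}$ Boolean functions of the bits in this ball is the output at $v$ of some $r$-round $\LOCAL$ algorithm. In a $t$-round $\CONGEST$ protocol on $G$, each vertex sees $O(td\log n)$ bits. The protocol is therefore described by tables of total size $2^{O(td\log n)}$, and at most $2^{2^{O(td\log n)}}$ functions can be computed at $v$. It follows that some function needs $t=\Omega(d/\log n)$.
\end{proof}

\section{Existential bounds}\label{sec:exist}

In this section $G$ is a graph, not necessarily connected, with $\nabla_\rho(G)\le(\rho+2)^b$ for all $\rho$. Hidden constants, including those in exponents, depend only on $b$.

\subsection{Hiding terminals}

\begin{fact}[\cite{PRS94}]\label{fact:prs}
For all positive integers $\ell$ and $h$, a graph with $s\ge2$ vertices either has $K_h$ as a minor of depth $O(\ell\log s)$, or has a set of $O(s/\ell+\ell h^2\log s)$ vertices whose removal leaves components of size at most $2s/3$.
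\end{fact}

\begin{lemma}\label{lem:shatter}
Let $\beta$ be a constant, let $A\ge2$, and suppose $\nabla_\rho(F)\le A(\rho+2)^\beta$ for all $\rho$. For every $\eta\in(0,1)$, one can delete at most $\eta|V(F)|$ vertices of $F$ so that every component has size $(A/\eta)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\gamma=1/(2\beta+3)$. Apply Fact~\ref{fact:prs} to a subgraph with $s$ vertices, using $\ell=\lceil s^\gamma\rceil$ and an $h=O(A(\ell\log s)^\beta)$ large enough to rule out the minor. The separator has size $O(A^2s^{1-\gamma})$. Recurse on all components with more than $s_0$ vertices, and charge each separator evenly to the vertices of the component that it splits. The charges to one vertex form a geometric series with sum $O(A^2s_0^{-\gamma})$. This is at most $\eta$ for a suitable $s_0=(A/\eta)^{O(1)}$.
\end{proof}

For $U\subseteq V$, we say that $v$ \emph{sees $u$ through $U$} within distance $R$ if there is a path of length at most $R$ from $v$ to $u$ whose vertices other than $u$ all lie in $U$.

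\begin{lemma}\label{lem:hide}
Let $T\cup U=V$, let $R\ge2$ be an integer, and let $\delta\in(0,1)$. There is a set $Z\subseteq U$ with $|Z|\le\delta|T|$ such that every $v\in U\setminus Z$ sees at most $(R/\delta)^{O(1)}$ vertices of $T$ through $U\setminus Z$ within distance $R$.
\end{lemma}
\begin{proof}
All paths considered in this proof have length at most $R$.

\paragraph{Step 1: closure.}
This step is the closure lemma of~\cite{DDF16}. Let $\xi=2\lceil\nabla_R(G)\rceil+1$. We maintain disjoint \emph{pieces}, starting with the singletons of $T$. Suppose a vertex $x$ outside the pieces sees vertices of $\xi$ different pieces through the complement of the pieces. Take one witnessing path for each of these pieces, remove its last vertex, and make the union of the paths a new piece. This piece has radius at most $R$, has at most $\xi R$ vertices, and is adjacent to $\xi$ older pieces.

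After $N$ such steps the pieces form a depth-$R$ minor, so $\xi N\le\nabla_R(G)(|T|+N)$. Hence the process stops with $N\le|T|$. Let $T'$ be the union of the pieces, and put $C=\xi^2R+1=R^{O(1)}$. Then $|T'|\le C|T|$, and every vertex outside $T'$ sees at most $C$ vertices of $T'$ through $V\setminus T'$.

\paragraph{Step 2: the virtual graph.}
Define a graph $F$ on $T'$ by joining two vertices if some path between them has no inner vertex in $T'$. Fix one such path for each edge of $F$. An inner vertex of a fixed path sees both its ends, so each vertex outside $T'$ lies on at most $C^2$ fixed paths.

Consider a depth-$\rho$ minor of $F$. Enlarge each branch set by the inner vertices of the fixed paths that have an end in it. The enlarged sets have radius at most $(\rho+1)R$ in $G$, each vertex lies in at most $2C^2$ of them, and adjacent branch sets now touch in $G$. Lemma~\ref{lem:pack} gives
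\[
\nabla_\rho(F)\le A(\rho+2)^{b+2}\qquad\text{with } A=R^{O(1)}.
\]

\paragraph{Step 3: separation.}
Let $\eta=\delta/(2C)$. By Lemma~\ref{lem:shatter}, there is a set $Z_1$ of at most $\eta|T'|$ vertices such that all components of $F-Z_1$ have size at most $s=(R/\delta)^{O(1)}$. Let $Z_2$ be the set of vertices whose degree in $F$ exceeds $q=2\nabla_0(F)/\eta$, so $|Z_2|\le\eta|T'|$. Put $Z=(Z_1\cup Z_2)\cap U$. Then $|Z|\le\delta|T|$.

Suppose $v\in U\setminus Z$ sees $u\in T$ through $U\setminus Z$. Let $x_1,\dots,x_t=u$ be the vertices of $T'$ on a witnessing path, in order. There are at most $C$ possibilities for $x_1$, since $x_1=v$ if $v\in T'$. Consecutive vertices $x_i$ are adjacent in $F$. The vertices $x_1,\dots,x_{t-1}$ lie in $U\setminus Z$, so they avoid $Z_1\cup Z_2$. Thus either $u=x_1$, or $u$ is a neighbor in $F$ of the component of $F-(Z_1\cup Z_2)$ that contains $x_1$. This leaves at most $C(1+sq)$ possibilities for $u$.
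\end{proof}

\subsection{Ordering by weight}

Let $w$ be a positive weight function on $V$, and define the \emph{scale} of $v$ by $\lambda(v)=\lfloor\log_2w(v)\rfloor$. For each scale $i$ that occurs, put
\[
T_i=\{v:\lambda(v)\ge i\},\qquad U_i=\{v:\lambda(v)\le i\}.
\]

\begin{lemma}\label{lem:order}
For every integer $R\ge2$ and every $\delta\in(0,1)$, there are a set $X$ with $w(X)\le4\delta\,w(V)$ and a number $k=(R/\delta)^{O(1)}$ with the following property. For each scale $i$ that occurs, every $v\in U_i\setminus X$ sees at most $k$ vertices of $T_i$ through $U_i\setminus X$ within distance $R$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the set given by Lemma~\ref{lem:hide} for $T_i$ and $U_i$, and let $X=\bigcup_iZ_i$. Every vertex of $Z_i$ has weight less than $2^{i+1}$, so
\[
w(X)\le\sum_i2^{i+1}\delta|T_i|\le\delta\sum_{v}\sum_{i\le\lambda(v)}2^{i+1}\le4\delta\,w(V).\qedhere
\]
\end{proof}

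\paragraph{Remark.}
In particular, ordering $G-X$ by decreasing weight shows that its strong $R$-coloring number is $(R/\delta)^{O(1)}$. Joret and Wood asked whether polynomial expansion implies polynomial strong coloring numbers (see~\cite{ER18}). Lemma~\ref{lem:order} gives such a bound after deleting a small fraction of any weighting.

\medskip
Fix an integer $\sigma\ge3$, apply Lemma~\ref{lem:order} with $R=3\sigma$, and work in $G_0=G-X$. Write $B(x,t)$ for the ball of radius $t$ around $x$ in $G_0$. Let $a_t(x)$ be the heaviest vertex of $B(x,t)$, with ties broken by a fixed total order. The sets
\[
S_c=\{x\in V(G_0):a_{2\sigma}(x)=c\}
\]
partition $V(G_0)$. We call the nonempty ones \emph{cells}.

\begin{lemma}\label{lem:cells}
Every ball $B(v,\sigma)$ meets at most $N=k(2\sigma+1)$ cells.
\end{lemma}
\begin{proof}
Let $i$ be the largest scale in $B(v,\sigma)$, and let $x\in B(v,\sigma)$. Since $B(v,\sigma)\subseteq B(x,2\sigma)$, the vertex $c=a_{2\sigma}(x)$ lies in $T_i$. Let $y$ be the first vertex of $T_i$ on a shortest path from $x$ to $c$.

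Walk from $v$ to $x$ inside $B(v,\sigma)$ and continue along that path to $y$. The walk has length at most $3\sigma$, and all its vertices before the last lie in $U_i\setminus X$. So $y$ is one of the at most $k$ vertices of $T_i$ that $v$ sees.

Put $t=2\sigma-\dist_{G_0}(x,y)$. The ball $B(y,t)$ contains $c$ and is contained in $B(x,2\sigma)$, so $c=a_t(y)$. Thus $c$ is determined by $y$ and by $t\in\{0,\dots,2\sigma\}$.
\end{proof}

\subsection{Clustering}

\begin{lemma}\label{lem:vertex}
For all nonnegative vertex weights $w$ and all $\epsilon\in(0,\frac12)$, there is a set $Y$ with $w(Y)\le\epsilon w(V)$ such that every component of $G-Y$ has weak diameter $O(\epsilon^{-1}\log\epsilon^{-1})$ in $G$.
\end{lemma}
\begin{proof}
Vertices of weight zero can be deleted first. Use the construction above with $\delta=\epsilon/8$, so that $w(X)\le\epsilon w(V)/2$, and let $p=\epsilon/12$. Since $N=(\sigma/\epsilon)^{O(1)}$, we can choose $\sigma=O(\epsilon^{-1}\log\epsilon^{-1})$ such that
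\[
Ne^{-p(\sigma-2)}\le\epsilon/4.
\]

Each cell $S_c$ independently draws an integer $\theta_c\ge0$ with $\Pr[\theta_c\ge j]=(1-p)^j$. Each $v\in V(G_0)$ chooses the cell that maximizes the \emph{score}
\[
\min\{\theta_c,\sigma-3\}-\dist_{G_0}(v,S_c),
\]
with ties broken by a fixed order. The cell containing $v$ has nonnegative score. Hence $v$ is within distance $\sigma$ of the cell $S_c$ that it chooses, and within distance $3\sigma$ of $c$.

Call $v$ \emph{unsafe} if some neighbor of $v$ in $G_0$ chooses a different cell. Let $Y$ consist of $X$ and the unsafe vertices. Every component of $G-Y$ has weak diameter at most $6\sigma$. It remains to show that each $v$ is unsafe with probability at most $\epsilon/2$.

Consider the at most $N$ cells that meet $B(v,\sigma)$. With probability at least $1-\epsilon/4$, none of them has $\theta_c>\sigma-3$. Now compare their uncapped scores $\theta_c-\dist_{G_0}(v,S_c)$. Condition on which of them wins and on the draws of all the others. The draw of the winner is then a geometric variable conditioned on reaching some threshold, and at that threshold its score is at least every other score. By memorylessness, the winner leads by at least $3$ with probability at least $(1-p)^3\ge1-\epsilon/4$.

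Suppose both events hold. Moving to a neighbor of $v$ changes each score by at most $1$, so the winner still leads among these cells, and its score is at least $-1$. Every other cell has score at most $-3$ at that neighbor. So $v$ is safe. Hence the expectation of $w(Y)$ is at most $\epsilon w(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Give each vertex the total weight of its incident edges, and apply Lemma~\ref{lem:vertex} with $\epsilon/2$. The clusters are the components of $G-Y$ and the singletons of $Y$. Every inter-cluster edge has an end in $Y$, which proves the upper bound.

For the lower bound, take a cubic expander $F$ on $N$ vertices in which every set $S$ of at most $N/2$ vertices has at least $\eta|S|$ outgoing edges, for an absolute constant $\eta>0$. Obtain $G$ by replacing each edge of $F$ with a path of $N$ edges, so $m=3N^2/2$.

If $2\rho<N$, each branch set of a depth-$\rho$ minor contains at most one vertex of $F$, so the minor has maximum degree at most $3$. For any $\rho$, a minor has at most $N/2+1$ independent cycles and hence density at most $1+N/2$. In both cases $\nabla_\rho(G)\le\rho+2$.

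A cluster of weak diameter at most $N(\log_2N-3)$ contains at most $3\cdot2^{\log_2N-3}\le N/2$ vertices of $F$. If all clusters are of this kind, then at least $\eta N/2$ edges of $F$ have their ends in different clusters. So at least an $\eta/(3N)$ fraction of the edges of $G$ is cut. For $\epsilon=\eta/(4N)$, this forces $D=\Omega(\epsilon^{-1}\log\epsilon^{-1})$.
\end{proof}

\section{Our decomposition algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exist}, there is an integer $D_0=O(\epsilon^{-1}\log\epsilon^{-1})$ such that every subgraph of $G$ has a weak $(\epsilon/16,D_0)$-decomposition.

\paragraph{Step 1: gathering.}
Apply Lemma~\ref{lem:gather} with $r=4D_0$ and with $\epsilon/2$ in place of $\epsilon$. Here $\tau=2^{2^{O(D_0)}}$. Define the \emph{region} $A(u)$ as the set of vertices that have a path to $u$ in $G'$ of length at most $2D_0$ whose $\prec$-largest vertex is $u$. Every $v$ sends its adjacency list in $G'$ to all of $W(v)$. By Lemma~\ref{lem:gather}(a), each $u$ then knows $A(u)$. Regions have weak diameter at most $4D_0$.

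\paragraph{Step 2: coloring.}
If $u\prec u'$ and their regions intersect, then $G'$ has a path from $u$ to $u'$ of length at most $4D_0$ whose largest vertex is $u'$. Hence $u'\in W(u)$.

Consider the digraph with an arc from each $u$ to every other vertex of $W(u)$. Its out-degrees are at most $\tau$. Linial's color reduction, in the oriented form of~\cite{BE10}, properly colors such a digraph with $O(\tau^2)$ colors in $O(\log^* n)$ steps~\cite{Lin92}. In each step a vertex needs only the current colors of its out-neighbors, so a step takes $\tau$ rounds. Vertices of the same color now have disjoint regions.

\paragraph{Step 3: carving.}
A \emph{sweep} gives each color one turn. Let $Y$ be the set of unclustered vertices at the start of a turn. Call $S\subseteq Y$ \emph{good} if at most $\frac\epsilon8\vol(S)$ edges of $G'$ join $S$ to $Y\setminus S$. The empty set is good. Every vertex reports to $W(\cdot)$ its degree and which of itself and its neighbors lie in $Y$. Each $u$ of the current color then picks an inclusion-maximal good set $S_u\subseteq A(u)\cap Y$. If $S_u$ is nonempty, it becomes a cluster with leader $u$. A turn takes $O(\tau)$ rounds.

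We run $\lceil\log_2(8/\epsilon)\rceil$ sweeps. Each vertex that is still unclustered then becomes a singleton cluster and its own leader.

\paragraph{Progress.}
We claim that each sweep at least halves the volume of the unclustered set. Let $Y_0$ be this set at the start of the sweep, and fix a weak $(\epsilon/16,D_0)$-decomposition of $G'[Y_0]$. For a cluster $O$ of this decomposition, let $\partial O$ be the set of edges of $G'[Y_0]$ that leave $O$.

The set $O$ lies in a ball of radius $D_0$ in $G'$. If $u$ is the largest vertex of that ball, then $O\subseteq A(u)$. Consider the turn of $u$, and put $O'=(O\cap Y)\setminus S_u$. If $O'$ is nonempty, then $S_u$ is good and $S_u\cup O'$ is not. So more than $\frac\epsilon8\vol(O')$ edges join $O'$ to $Y\setminus(S_u\cup O')$, and all of them lie in $\partial O$. In every case, $\frac\epsilon8\vol(O')\le|\partial O|$.

Let $Y_1$ be the unclustered set after the sweep. Summing over $O$ gives
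\[
\frac\epsilon8\vol(Y_1)\le\sum_O|\partial O|\le2\cdot\frac\epsilon{16}\,|E(G'[Y_0])|\le\frac\epsilon{16}\vol(Y_0),
\]
which proves the claim.

\paragraph{Validity of parameters.}
Step 1 deletes at most $\epsilon m/2$ edges. An inter-cluster edge of $G'$ with a carved end is counted by a cluster that takes one of its ends first. There are at most $\frac\epsilon8\vol(V)=\epsilon m/4$ such edges. By the claim, the final singletons have volume at most $\epsilon m/4$. So at most $\epsilon m$ edges join different clusters. Every cluster has weak diameter at most $4D_0$. The leader of $v$ lies in $W(v)$, so Lemma~\ref{lem:gather}(b) gives $T=\tau$. The total time is $\tau^{O(1)}\log^* n$.

\paragraph{Edge weights.}
In the $\LOCAL$ model, replace $\deg(v)$ by the total weight of the edges at $v$, both in $\prec$ and in $\vol$, and replace numbers of edges by weights. Inequality~\eqref{eq:cn} and Lemma~\ref{lem:discard} hold with the same proofs. We only discard vertices, and we treat no arc as thin and no vertex as overloaded. Property (a) and the bound on $|W(v)|$ remain valid. Every vertex of $W(v)$ is within distance $r2^r$ of $v$, so unbounded messages replace property (b). Steps 2 and 3 are unchanged, using the weighted form of Theorem~\ref{thm:exist}.
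\end{proof}

\section{Applications}\label{sec:apps}

In this section $\epsilon\in(0,\frac12)$ is fixed, and hidden constants may depend on it.

\subsection{Distributed approximation}

In \emph{Max-2-CSP} over an alphabet of fixed size $q$, every edge carries a satisfiable constraint on the labels of its ends. The goal is to satisfy as many constraints as possible. Maximum cut is a special case.

\begin{corollary}
On every class of polynomial expansion, $(1-\epsilon)$-approximations can be computed deterministically in $O(\log^* n)$ rounds for
\begin{enumerate}
\item Max-2-CSP, in $\CONGEST$;
\item weighted Max-2-CSP and maximum weight independent set, in $\LOCAL$.
\end{enumerate}
\end{corollary}
\begin{proof}
A random labeling shows that the optimum of Max-2-CSP is at least a $1/q^2$ fraction of the total weight. Apply Theorem~\ref{thm:main} with $\epsilon/q^2$. Each leader collects the constraints inside its cluster, solves them optimally, and returns the labels. The loss is at most the weight of the inter-cluster edges, which is at most $\epsilon\,\OPT$.

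For independent set with vertex weights $w$, let $d=2\lceil\nabla_0(G)\rceil$, or any known constant upper bound on it. The graph is $d$-degenerate, so $\OPT\ge w(V)/(d+1)$. Give each edge the weight of its lighter end. Orienting the edges with out-degrees at most $d$ shows that their total weight is at most $d\,w(V)$. Apply Theorem~\ref{thm:main} with $\epsilon/(d+1)^2$, and take a maximum weight independent set in each cluster. The union has weight at least $\OPT$. For each inter-cluster edge with both ends selected, drop the lighter end. This loses at most $\epsilon\,\OPT$.
\end{proof}

\subsection{Distributed property testing}

A graph is \emph{$\epsilon$-far} from a property $\PP$ if more than $\epsilon m$ edges must be changed to obtain a graph in $\PP$. A tester must make all vertices accept on graphs in $\PP$, and must make some vertex reject on graphs that are $\epsilon$-far from $\PP$. The network is otherwise arbitrary. A property is \emph{additive} if it is closed under disjoint unions.

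\begin{corollary}
Every additive subgraph-closed property $\PP$ of polynomial expansion can be tested deterministically in $O(\log n)$ $\CONGEST$ rounds.
\end{corollary}
\begin{proof}
Run the algorithm of Section~\ref{sec:algo} with the parameters of $\PP$. By the remark after the proof of Lemma~\ref{lem:gather}, its time bounds hold on every network. We add three checks.
\begin{enumerate}
\item In each digraph $H'_j$, repeatedly remove all vertices of total degree at most $4d_j$, as in~\cite{BE10}, for $\lceil\log_2n\rceil+1$ iterations. Each iteration uses Lemma~\ref{lem:channel}. A vertex that is never removed rejects.
\item Run $\lceil\log_2(2m)\rceil+1$ sweeps, using $n^2$ as an upper bound on $2m$. A vertex that is still unclustered rejects.
\item The leader of each cluster $S$ collects $G[S]$ and rejects if $G[S]\notin\PP$.
\end{enumerate}

Suppose $G\in\PP$. Then $\nabla_0(H'_j)\le d_j$, so every iteration of the first check removes at least half of the remaining vertices. Every sweep halves the unclustered volume, and $\PP$ is closed under subgraphs. So no vertex rejects.

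Suppose no vertex rejects. The first check certifies the orientations needed in~\eqref{eq:cn}, so at most $\epsilon m/2$ edges are deleted in Step 1. By the second check all clusters are carved, so at most $\epsilon m/4$ further edges join different clusters. By the third check and additivity, deleting all inter-cluster edges leaves a graph in $\PP$. So $G$ is not $\epsilon$-far from $\PP$.
\end{proof}

The bound cannot be improved in general, because testing planarity needs $\Omega(\log n)$ rounds~\cite{LMR21}. Recent work~\cite{Tri26} classifies the complexity of testing minor-closed properties in bounded-degree networks. The corollary goes in a different direction: it keeps additivity, and it needs neither closure under contraction nor a degree bound.

\section{Conclusions and open questions}\label{sec:open}

The two steps of the decomposition framework have different natural ranges. Decompositions whose diameter depends only on $\epsilon$ exist in all classes with strongly sublinear separators. Gathering works in constant time under bounded expansion, and in subpolynomial time exactly in the nowhere dense classes. Both results come from ordering the vertices by weight and deleting the few places where that order fails.

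\paragraph{Open questions.}
Can the round complexity in Theorem~\ref{thm:main} be made polynomial in $\epsilon^{-1}$? The bounds of Section~\ref{sec:exist} are already polynomial, and the loss comes from Lemma~\ref{lem:gather}.

Does Theorem~\ref{thm:exist} hold with clusters that induce subgraphs of bounded diameter?

Finally, Lemma~\ref{lem:order} bounds the number of heavier vertices that a vertex sees within a prescribed distance. Dvo\v r\'ak's conjecture would follow from such a bound with no limit on the distance. Whether this can be achieved by deleting a small fraction of the weight remains open here.

\end{document}
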